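\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\Q{\mathcal Q}
\def\LL{\mathcal L}
\def\AA{\mathcal A}
\def\NN{\mathcal N}
\def\KK{\mathcal K}
\def\d{\,\mathrm d}
\def\e{\varepsilon}
\def\g{\gamma}
\def\la{\langle}
\def\ra{\rangle}
\def\ind{\mathbf 1}

\title[Integrability beyond the Prodi-Serrin scale]{Conditional integrability beyond the Prodi-Serrin scale for the homogeneous Boltzmann equation with very soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
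We show that the Prodi-Serrin condition of Alonso, Gervais and Lods for the spatially homogeneous Boltzmann equation without cutoff can be weakened by a power. For $\g>-3$ and $1-d<\g+2s<0$, it may be replaced by the same condition with $2s+\kappa$ in place of $2s$, for some $\kappa>0$ depending only on the kernel. Moreover, given enough moments, each $L^p$-norm at a positive time is bounded by a power of one supercritical Lebesgue norm at that same time. Without the restriction $\g>-3$, we obtain the endpoint criterion in the critical Morrey space, with no smallness assumption. The proofs do not use the Fisher information.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The spatially homogeneous Boltzmann equation}
We study nonnegative solutions $f=f(t,v)$, $v\in\R^d$, $d\ge2$, of
\begin{equation}\label{eq:B}
\partial_tf=\Q(f,f)=\int_{\R^d}\int_{\S^{d-1}}B(v-v_*,\sigma)\big(f(v')f(v_*')-f(v)f(v_*)\big)\d\sigma\d v_*,\qquad f(0)=f_{\rm in},
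\end{equation}
where $v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma$ and $v_*'=v+v_*-v'$. The kernel is
$$B(z,\sigma)=\Phi(|z|)\,b(\cos\theta),\qquad \cos\theta=\hat z\cdot\sigma,\qquad \hat z=z/|z|.$$
After the usual symmetrisation, $b$ vanishes for $\theta>\pi/2$. We assume that $\Phi$ is $C^1$ on $(0,\infty)$ and that, for some $\Lambda\ge1$ and $b_0>0$,
\begin{equation}\label{eq:kernel}
\begin{gathered}
\Lambda^{-1}\rho^\g\le\Phi(\rho)\le\Lambda\rho^\g,\qquad|\Phi'(\rho)|\le\Lambda\rho^{\g-1},\\
0\le\theta^{d-1+2s}b(\cos\theta)\le\Lambda,\qquad\lim_{\theta\to0}\theta^{d-1+2s}b(\cos\theta)=b_0.
\end{gathered}
\end{equation}
The model case is $\Phi(\rho)=\rho^\g$. Throughout the paper,
\begin{equation}\label{eq:range}
0<s<1,\qquad -d<\g<-2s,\qquad \beta:=|\g|-2s<d-1.
\end{equation}
The last condition is automatic if $s\ge\frac12$. In dimension three it reads $\g+2s>-2$, and it holds for all very soft inverse power laws.

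\subsection{Notations}
We write $\la v\ra=\sqrt{1+|v|^2}$, $B_\rho=B_\rho(0)$, $f(t,A)=\int_Af(t,v)\d v$ and $m_k(g)=\int g\la v\ra^k\d v$. The conjugate of an exponent $p$ is $p'$. We fix $\varrho,E,H>0$ and always suppose that
$$m_0(f_{\rm in})\ge\varrho,\qquad m_2(f_{\rm in})\le E,\qquad\int f_{\rm in}\log f_{\rm in}\d v\le H.$$
These bounds persist in time. A \emph{classical solution} is a nonnegative solution in $C^1([0,T];\mathcal S(\R^d))$. Our results are a priori estimates, and no constant depends on this qualitative smoothness. We set
$$M_k=\sup_{t\in[0,T]}m_k(f(t)),\qquad q_c=\frac d{d+\g+2s}=\frac d{d-\beta}.$$
For $\g\ge-4$, $M_k$ is controlled by $T$ and the initial datum \cite{CCL}.

\subsection{Main results and related literature}
Alonso, Gervais and Lods \cite{AGL} proved that $L^p$-norms appear and propagate if
\begin{equation}\label{eq:PS}
\la\cdot\ra^{|\g|}f\in L^r([0,T];L^q),\qquad\frac{2s}r+\frac dq=d+\g+2s,\qquad1<r<\infty.
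\end{equation}
Their bounds are exponential in the norm \eqref{eq:PS}, and at the endpoint $(r,q)=(\infty,q_c)$ they require this norm to be small. Their work follows \cite{ABDL} on the Landau equation, and the earlier criterion $f\in L^\infty_tL^q_v$, $q>q_c$, with weights, of Silvestre \cite{Silv}. The exponent $q_c$ also sets the threshold in the partial regularity theory of \cite{GIS} and in the recent critical well-posedness theory of \cite{DGJ}. The continuation criterion of \cite{GHS}, which covers the inhomogeneous equation, asks for a weighted $L^1_tL^\infty_v$ bound.

The relation in \eqref{eq:PS} is the scaling of the semilinear model $\partial_tf+(-\Delta)^sf=(|\cdot|^\g*f)f$. Our main result shows that it is not the threshold for \eqref{eq:B}.

\begin{theo}\label{th:main}
Assume \eqref{eq:kernel}, \eqref{eq:range} and $\g>-3$. There is $\kappa\in(0,\beta)$, depending only on $d$ and $B$, with the following property. For every $p\in(1,\infty)$ there are exponents $k,A>0$, depending only on $d,B,p$, such that every classical solution on $[0,T]$ satisfies the estimates below.
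\begin{enumerate}
\item[(a)] \textnormal{\textbf{(Control by one time slice)}} With $q_*=\dfrac d{d+\g+2s+\kappa}<q_c$,
$$\|f(t)\|_{L^p}\le C\big(1+t^{-1}+\|f(t)\|_{L^{q_*}}\big)^A,\qquad 0<t\le T.$$
\item[(b)] \textnormal{\textbf{(Appearance)}} Let $N=\|f\|_{L^r([0,T];L^q)}$, where
\begin{equation}\label{eq:SPS}
\frac{2s+\kappa}r+\frac dq=d+\g+2s+\kappa,\qquad1<r\le\infty.
\end{equation}
Then $\|f(t)\|_{L^p}\le C\big(1+t^{-1}+N^{r'}\big)^A$ for $0<t\le T$.
\item[(c)] \textnormal{\textbf{(Propagation)}} If $p>q_c$, then, with $N$ as in \textnormal{(b)},
$$\sup_{t\in[0,T]}\|f(t)\|_{L^p}\le C\big(1+\|f_{\rm in}\|_{L^p}+N^{r'}\big)^A.$$
\end{enumerate}
The constant $C$ depends only on $d,B,p,\varrho,E,H,M_k$ and, in \textnormal{(b)} and \textnormal{(c)}, on $r$.
\end{theo}

For each $r$, the exponent $q$ in \eqref{eq:SPS} is strictly smaller than the one in \eqref{eq:PS}. Since mass is conserved, the new condition is the weaker one. It includes $r=\infty$, it needs no smallness, and the bounds are polynomial in the controlling norm. The weight in \eqref{eq:PS} is replaced by moments. Part (a) has the following consequence.

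\begin{cor}\label{cor:blow}
Under the assumptions of Theorem \ref{th:main}, let $f$ be a classical solution on $[0,T]$ for all $T<T_*<\infty$, with all moments bounded on $[0,T_*)$. If $\|f(t)\|_{L^p}$ is unbounded on $[0,T_*)$ for some $p\in(q_c,\infty)$, then there are $c,\vartheta>0$ such that $\|f(t)\|_{L^{q_*}}\ge c\,(T_*-t)^{-\vartheta}$ for $t$ close to $T_*$.
\end{cor}

The restriction $\g>-3$ is void for $d=2,3$. Without it we still reach the endpoint of \eqref{eq:PS}, in a space larger than weak $L^{q_c}$.

\begin{theo}\label{th:end}
Assume \eqref{eq:kernel} and \eqref{eq:range}. Let $f$ be a classical solution such that, for some $K>0$,
\begin{equation}\label{eq:Morrey}
f(t,B_\rho(x))\le K\la x\ra^{-\beta}\rho^\beta\qquad\text{for all }t\in[0,T],\ x\in\R^d,\ \rho>0.
\end{equation}
Then for every $p\in(1,\infty)$ we have $\|f(t)\|_{L^p}\le C(1+t^{-1})^A$ on $(0,T]$. Here $C$ depends only on $d,B,p,\varrho,E,H,M_k,K$, and $k,A$ depend only on $d,B,p$. Condition \eqref{eq:Morrey} holds in particular if $\la\cdot\ra^\beta f\in L^\infty([0,T];L^{q_c,\infty})$.
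\end{theo}

This is an analogue of the Escauriaza--Seregin--\v Sver\'ak theorem \cite{ESS} for the Navier--Stokes equations. Certain approximately self-similar singularities were excluded in \cite{BGS} under decay assumptions on the profile. We make no assumption on the form of the singularity.

\begin{rmq}
Let $d=3$, $\Phi(\rho)=\rho^\g$ and $\g+2s>-\frac32$, so that $q_c<2$. Theorem \ref{th:main}(c) with $p=2$, interpolated with moments, gives $\la\cdot\ra^{|\g|}f\in L^\infty_tL^q_v$ for some $q>q_c$, and hence \eqref{eq:PS}. So, for data with enough moments, the stability theorem \cite[Theorem 1.2]{AGL} also holds under \eqref{eq:SPS}.
\end{rmq}

\subsection{Link with the Fisher information and strategy of proof}
Following the work of Guillen and Silvestre \cite{GS} on the Landau equation, Imbert, Silvestre and Villani \cite{ISV} proved that the Fisher information decreases along \eqref{eq:B} when $\rho|\Phi'(\rho)|\le2\sqrt{\Lambda_b}\,\Phi(\rho)$. Here $\Lambda_b$ is the best constant in an inequality on the sphere. They show that $\Lambda_b\ge d-2$ for every $b$, they verify their condition for inverse power laws, and they deduce global regularity in dimension three. For those kernels no criterion is needed to exclude blow-up. Our results require no such condition. They apply, for instance, to every $b$ as in \eqref{eq:kernel} when $d=2$, or when $d=3$ and $-3<\g<-2$, and in any dimension to functions $\Phi$ whose logarithmic derivative is large.

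We do not remove the integrability hypothesis altogether. The value of $\kappa$ given by the proof is small, and the exponent $A$ is not the sharp rate $\frac d{2s}(1-\frac1p)$ obtained in \cite{AGL} under \eqref{eq:PS}. We do not treat $\beta\ge d-1$, and for $\g\le-3$ we obtain only Theorem \ref{th:end}.

The proofs based on \eqref{eq:PS} use the diffusion produced by the bulk of the gas. We also use the diffusion produced by the mass that is concentrating. Near a velocity $x$ and at a scale $R$, we compare two numbers. The first, $a_R$, is essentially $R^{-\beta}f(t,B_R(x))$. The second, $D_R=a_R+a_{2R}+a_{4R}+\cdots$, measures the strength of the diffusion felt at that scale. There are three steps.
\begin{enumerate}
\item[i)] Both numbers change by at most a fixed factor during a time $c_0R^{2s}/D_R$.
\item[ii)] If $a_R\le\delta D_R$, then $a_\rho$ decays like a power of $\rho$ at all smaller scales. The diffusion due to distant particles may be degenerate, but it always acts in $d-1$ directions. This is where $\beta<d-1$ is needed.
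\item[iii)] If $a_R>\delta D_R$, then $D_R\ge(1-\delta)^{-1}D_{2R}$. A singularity therefore forces $D_R$ to grow like a negative power of $R$, and this power gives $\kappa$.
\end{enumerate}
For iii) to give a power, $\delta$ must be independent of the solution. The difficulty is that, for $\g<-2$, collisions between nearby particles are not controlled by the mass. We handle them with a modified local mass, whose time derivative does not see the collisions inside a dense cluster (Proposition \ref{pr:mod}). It is built from the sup-convolution familiar in the theory of viscosity solutions \cite{LL}. Step ii) uses Esseen's Fourier bound for concentration functions \cite{Ess}. The final passage to $L^p$-norms follows \cite{AGL} and relies on an $\e$-Poincar\'e inequality, an idea that goes back to \cite{GG}.

\subsection{Organization of the paper}
Section \ref{sec:mass} constructs the modified local masses. Section \ref{sec:scale} proves steps i) and ii). Section \ref{sec:Lp} contains the proofs of the main results. Elementary bounds on the collision operator are proved in Appendix \ref{app}.

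\section{Evolution of local masses}\label{sec:mass}

In this section, implicit constants depend only on $d,\g,s,\Lambda$ and $b$. Replacing $\Phi$ by $R^{-\g}\Phi(R\,\cdot)$ preserves \eqref{eq:kernel}, so all estimates can be rescaled.

\subsection{General properties of the Boltzmann operator}
Put $z=v-v_*$ and $h=v'-v$. For a unit vector $e$, let $\S(e)$ be the unit sphere of $e^\perp$. Write $\sigma=\cos\theta\,\hat z+\sin\theta\,\omega$ with $\omega\in\S(\hat z)$. For $\phi\in W^{2,\infty}(\R^d)$, the weak form of the operator is
\begin{equation}\label{eq:weak}
\int\Q(f,f)\phi\d v=\iint ff_*\,\LL\phi\d v\d v_*,\qquad\LL\phi(v,v_*)=\int B(z,\sigma)\big(\phi(v+h)-\phi(v)\big)\d\sigma,
\end{equation}
where $f_*=f(v_*)$ and the integration in $\omega$ is performed first. We denote by $\LL^{\le}$ the part of $\LL$ with $|h|\le1$. We also introduce
$$\AA_e\phi(v)=\int_0^1\int_{\S(e)}\big(\phi(v+\rho\omega)-\phi(v)\big)\d\omega\,\frac{\mathrm d\rho}{\rho^{1+2s}}.$$
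This is a truncated fractional Laplacian in the directions orthogonal to $e$, and $\AA_{-e}=\AA_e$.

\begin{lem}\label{lem:L}
Write $\|\phi\|=\|\phi\|_{W^{2,\infty}}$. The following bounds hold.
\begin{enumerate}
\item[(i)] $|\LL\phi(v,v_*)+\LL\phi(v_*,v)|\lesssim\|\phi\|\,|z|^{\g+2}$.
\item[(ii)] $|\LL^\le\phi|\lesssim\|\phi\|(1+|z|^{-1})|z|^{-\beta}$ and $\int_{|h|>1}B\d\sigma\lesssim|z|^{-\beta}$.
\item[(iii)] For $y\in\R^d$ and $0<r\le2$,
$$\int_{|h|>1}B\,\ind_{B_r(y)}(v')\d\sigma\lesssim r^{d-1}(1+|v-y|)^{1-d-2s}(1+|v_*-y|)^{-\beta}.$$
\item[(iv)] As $|z|\to\infty$, uniformly in $v$, $\phi$ and $\Phi$,
$$\LL^\le\phi(v,v_*)=4^{-s}b_0\,\Phi(|z|)|z|^{2s}\big(\AA_{\hat z}\phi(v)+o(1)\|\phi\|\big).$$
\item[(v)] $|\AA_e\phi|\lesssim\|\nabla\phi\|_\infty^{1-s}\|D^2\phi\|_\infty^s$ and $|\AA_e\phi-\AA_{e'}\phi|\lesssim|e-e'|\,\|\phi\|_{W^{3,\infty}}$.
\end{enumerate}
\end{lem}

Suppose that $\phi$ is supported in $B_2$ and $\|\phi\|\le1$. The small jumps and the loss term contribute to $\LL\phi$ only for $v\in B_3$. So (ii), (iii) and scaling give, for every $\rho>0$,
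\begin{equation}\label{eq:far}
\big|\LL[\phi(\cdot/\rho)](v,v_*)\big|\lesssim\rho^{-2s}\Big(1+\frac{|v|}\rho\Big)^{1-d-2s}(\rho+|v_*|)^{-\beta}\qquad\text{if }|z|>\frac\rho{64}.
\end{equation}

\subsection{Modified local masses}
Fix $\chi\in C_c^\infty((2,3))$ with $\chi\ge0$ and $\int\chi=1$, and set
$$\varphi(v)=\int(u-|v|^2)_+\,\chi(u)\d u,\qquad\varphi_{x,r}(v)=\varphi\Big(\frac{v-x}r\Big).$$
The function $\varphi$ is smooth and radial, and $\ind_{B_1}\le\varphi\le3\,\ind_{B_{\sqrt3}}$.

\begin{prop}[\textbf{\textit{Modified local mass}}]\label{pr:mod}
Let $f$ be a classical solution on a compact interval $I$. Let $x\in\R^d$, $r>0$ and $0<\e\le\frac14$. Put $\mu(t)=f(t,B_{2r}(x))$, and let $\bar\mu>0$ be an upper bound for $\mu$ on $I$. If $\g>-3$, put $K=0$. If $\g\le-3$, assume that $f(t,B_\rho(v))\le K\rho^\beta$ for $t\in I$, $v\in B_{2r}(x)$ and $\rho\le r$.

Then there are a Lipschitz function $\NN$ on $I$, depending continuously on $(x,\bar\mu)$, and functions $\phi_t\ge0$ supported in $B_{2r}(x)$, such that
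\begin{gather}
0\le\NN(t)-\int f(t)\varphi_{x,r}\d v\le\e\mu(t),\label{eq:N1}\\
\|\phi_t(x+r\,\cdot)\|_{W^{2,\infty}}\lesssim1,\qquad r\|\nabla(\phi_t-\varphi_{x,r})\|_\infty\lesssim\e,\label{eq:N2}
\end{gather}
and, for almost every $t$,
\begin{equation}\label{eq:N3}
\Big|\NN'(t)-\iint_{|z|>r/64}ff_*\,\LL\phi_t\Big|\lesssim\mu(t)\big(\e^{-d}\bar\mu\,r^\g+\e^{1-s}Kr^{-2s}\big).
\end{equation}
\end{prop}

\begin{proof}
By translation and scaling we take $x=0$ and $r=1$. We will arrange that $\NN'=\int\Q(f,f)\phi_t$. By \eqref{eq:weak}, the left side of \eqref{eq:N3} is then $|\mathcal R|$, where
$$\mathcal R=\frac12\iint_{|z|\le1/64}ff_*\big[\LL\phi_t(v,v_*)+\LL\phi_t(v_*,v)\big].$$
The bracket equals $\int B\,\big(\phi_t(v')+\phi_t(v_*')-\phi_t(v)-\phi_t(v_*)\big)\d\sigma$. It is $O(|z|^{\g+2})$ by Lemma \ref{lem:L}(i), once \eqref{eq:N2} is known.

If $\g\le-3$, take $\NN=\int f\varphi$ and $\phi_t=\varphi$. Only $v,v_*\in B_2$ contribute to $\mathcal R$. Splitting at $|z|=\e/64$ and summing over dyadic shells gives $|\mathcal R|\lesssim\mu(t)(K\e^{2-2s}+\bar\mu\e^{\g+2})$, which implies \eqref{eq:N3}. From now on $\g>-3$.

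\smallskip\noindent\emph{Step 1: construction.} Let $\lambda=\bar\mu/\e$. For $u\in[0,4]$ put
$$\Psi(t,u)=\int f(t,v)(u-|v|^2)_+\d v.$$
This function is convex and $C^1$ in $u$, with $0\le\partial_u\Psi\le\mu(t)$. Define
$$\Psi^\lambda(t,u)=\max_{0\le w\le4}\Big[\Psi(t,w)-\frac\lambda2(w-u)^2\Big]\quad(2\le u\le3),\qquad\NN(t)=\int\Psi^\lambda(t,u)\chi(u)\d u.$$
We have $0\le\Psi^\lambda-\Psi\le\mu(t)^2/(2\lambda)$, which gives \eqref{eq:N1}.

Let $u^*=u^*(t,u)$ be the largest maximiser. Comparison with $w=u$ gives $|u^*-u|\le2\e$, so $u^*$ is an interior point and
\begin{equation}\label{eq:first}
u^*-u=\lambda^{-1}\partial_u\Psi(t,u^*)\in[0,\e].
\end{equation}
Set
$$g_t(y)=\int(u^*(t,u)-y)_+\chi(u)\d u,\qquad\phi_t(v)=g_t(|v|^2).$$
The function $\Psi^\lambda$ is Lipschitz in $t$, uniformly in $u$. At each time where it is differentiable in $t$, it is touched from below by the competitor $w=u^*$, so $\partial_t\Psi^\lambda(t,u)=(\partial_t\Psi)(t,u^*)$. Fubini's theorem gives $\NN'(t)=\int\Q(f,f)\phi_t$ for almost every $t$.

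\smallskip\noindent\emph{Step 2: regularity of $\phi_t$.} Let $u_1<u_2$. Adding the two inequalities that express maximality gives $u_1^*\le u_2^*$. Then \eqref{eq:first} and the convexity of $\Psi$ give $u_2^*-u_1^*\ge u_2-u_1$. The measure $g_t''$ is the image of $\chi(u)\d u$ under $u\mapsto u^*$. It therefore has a density bounded by $\|\chi\|_\infty$. By \eqref{eq:first} we also have
$$\Big|g_t'(y)+\int_y^\infty\chi(u)\d u\Big|\le\e\|\chi\|_\infty,$$
and the support $\Sigma$ of $g_t''$ lies in $[2,\frac{13}4]$. This proves \eqref{eq:N2} and the assertion on the support of $\phi_t$.

\smallskip\noindent\emph{Step 3: there is little mass near $\Sigma$.} Let $0<\ell\le\frac14$. Maximality at $u^*$, tested against $u^*\pm2\ell$, gives
$$\int f\,\big(2\ell-\big||v|^2-u^*\big|\big)_+\d v=\Psi(t,u^*+2\ell)+\Psi(t,u^*-2\ell)-2\Psi(t,u^*)\le4\lambda\ell^2.$$
Every point of $\Sigma$ is a limit of maximisers. Hence
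\begin{equation}\label{eq:shell}
f\big(t,\{v:\ ||v|^2-\bar u|\le\ell\}\big)\le4\lambda\ell\qquad\text{for all }\bar u\in\Sigma.
\end{equation}

\smallskip\noindent\emph{Step 4: the nearby collisions.} Let $\Delta(v)$ be the distance from $v$ to the set $\{w:|w|^2\in\Sigma\}$. The four velocities $v,v_*,v',v_*'$ lie in the closed ball of radius $|z|$ about $v$. If $|z|<\Delta(v)$, then $\phi_t$ is an affine function of $|\cdot|^2$ on this ball, and the bracket in $\mathcal R$ vanishes by conservation of energy.

So only pairs with $\Delta(v)\le|z|\le\frac1{64}$ contribute, and for these $v\in B_2$. If $\Delta(v)\le\rho\le\frac1{64}$, the ball $B_\rho(v)$ lies in one of the shells in \eqref{eq:shell}, with $\ell=8\rho$. Its mass is thus at most $32\lambda\rho$. Summing over dyadic $\rho$ and using $\g>-3$, we obtain
$$|\mathcal R|\lesssim\mu(t)\sum_{\rho\le1/64}\rho^{\g+2}\,\lambda\rho\lesssim\e^{-1}\bar\mu\,\mu(t).\qedhere$$
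\end{proof}

\section{A regularity criterion at one scale}\label{sec:scale}

\subsection{Local mass and local diffusion}
Fix $n=\frac12(\beta+d-1)$, so that $\beta<n<d-1$, and put $\eta=\frac12(n-\beta)$. For $R>0$ define
$$a_R(t,x)=R^{-\beta}\int f(t,v)\Big(1+\frac{|v-x|}R\Big)^{-n}\d v,\qquad D_R(t,x)=\sum_{j\ge0}a_{2^jR}(t,x).$$
Summing the series gives
\begin{equation}\label{eq:D}
D_R=a_R+D_{2R},\qquad D_R\simeq\int\frac{f(t,v)}{(R+|v-x|)^\beta}\d v,\qquad f(t,B_R(x))\lesssim R^\beta a_R.
\end{equation}
The region $|v-x|>LR$ contributes at most $CL^{\beta-n}D_R$ to $a_R$. Hence for each $\delta>0$ there is $L=L(\delta)$ such that
\begin{equation}\label{eq:ball}
a_R\ge\delta D_R\quad\Longrightarrow\quad f(t,B_{LR}(x))\ge\tfrac12\delta R^\beta D_R.
\end{equation}

If $\g>-3$ we put $\KK=0$. If $\g\le-3$ we fix a number $\KK\ge1$. Constants in this section depend only on $d,\g,s,\Lambda,b$ and $\KK$.

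\begin{defi}\label{def:adm}
A scale $R$ is \emph{admissible} at $(t,x)$ if $R^{2s}\le tD_R(t,x)$ and if, in the case $\g\le-3$ only,
\begin{equation}\label{eq:K}
f(t',B_\rho(v))\le\KK D_R(t,x)\Big(1+\frac{|v-x|}R\Big)^{2s}\rho^\beta\qquad\text{for all }t'\le t,\ v\in\R^d,\ \rho>0.
\end{equation}
\end{defi}

If $R$ is admissible, so is $R/2$. Given an admissible scale, let $D=D_R(t,x)$ and consider
$$(t',v)\longmapsto R^{d-\beta}D^{-1}f\big(t+R^{2s}D^{-1}t',\,x+Rv\big).$$
This function solves \eqref{eq:B} on $[-1,0]$, with $R^{-\g}\Phi(R\,\cdot)$ in place of $\Phi$. Its quantities $a_\rho,D_\rho$ at the origin are $a_{R\rho}/D$ and $D_{R\rho}/D$. We call it the \emph{normalised solution}, and still denote it by $f$. It satisfies $D_1(0,0)=1$ and, if $\g\le-3$,
$$f(t,B_\rho(v))\le\KK(1+|v|)^{2s}\rho^\beta.$$
For this solution we write $W_\nu(t)=\int f(t,v)(1+|v|)^{-\nu}\d v$. Thus $W_n=a_1$ and $W_\beta\simeq D_1$ at the origin.

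\subsection{Persistence in time}

\begin{prop}\label{pr:pers}
There are $c_0\in(0,1]$ and $C_0\ge1$ such that, if $R$ is admissible at $(t,x)$, then
$$C_0^{-1}\le\frac{a_R(t',x)}{a_R(t,x)}\le C_0,\qquad C_0^{-1}\le\frac{D_R(t',x)}{D_R(t,x)}\le C_0\qquad\text{for }\ 0\le t-t'\le\frac{c_0R^{2s}}{D_R(t,x)}.$$
\end{prop}

\begin{proof}
We work with the normalised solution. Let $0<\tau\le1$ and $\overline W=\max_{[-\tau,0]}W_\beta$. For $\rho=2^j$, $j\ge0$, let $\NN_\rho$ be given by Proposition \ref{pr:mod} on $[-\tau,0]$, with centre $0$, radius $\rho$, and
$$\e=\tfrac14,\qquad\bar\mu=C\rho^\beta\overline W,\qquad K=C\KK\rho^{2s}.$$
Then $f(t,B_\rho)\le\NN_\rho(t)\le4f(t,B_{2\rho})$. By \eqref{eq:far} and \eqref{eq:N3}, and since $\rho\ge1$,
$$|\NN_\rho'(t)|\lesssim(\overline W+\KK)\int f(t,v)\Big(1+\frac{|v|}\rho\Big)^{1-d-2s}\d v.$$
For $\nu\in\{\beta,n\}$ put $\mathcal W_\nu=\sum_\rho\rho^{-\nu}\NN_\rho$, so that $\mathcal W_\nu\simeq W_\nu$. Since $0<\nu<d-1+2s$,
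$$\sum_\rho\rho^{-\nu}\Big(1+\frac{|v|}\rho\Big)^{1-d-2s}\lesssim(1+|v|)^{-\nu}.$$
Hence $|\mathcal W_\nu'|\lesssim(\overline W+\KK)\mathcal W_\nu$, and
\begin{equation}\label{eq:log}
\Big|\log\frac{W_\nu(t)}{W_\nu(0)}\Big|\le C_1+C_1(\overline W+\KK)\tau\qquad\text{on }[-\tau,0].
\end{equation}
Take $\nu=\beta$. As $W_\beta(0)\simeq1$, we get $\overline W\le C_2\exp(C_1(\overline W+\KK)\tau)$ for a constant $C_2\ge W_\beta(0)$. Choose $c_0$ with $C_1(2C_2+\KK)c_0<\log2$. The number $\overline W$ depends continuously on $\tau$, so it cannot reach $2C_2$ while $\tau\le c_0$. Now \eqref{eq:log} with $\tau=c_0$ gives the result.
\end{proof}

\subsection{Decay below a diffusive scale}
The next lemma shows that, when $a_1$ is small, the mass is spread in $d-1$ directions.

\begin{lem}\label{lem:gain}
There is a constant $C$ with the following property. For each $r\in(0,\frac12]$ there is $\delta(r)>0$ such that every normalised solution with $a:=a_1(0,0)\le\delta(r)$ satisfies
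$$f(0,B_r)\le Ca\,r^{d-1}.$$
\end{lem}

\begin{proof}
Only constants written $C_r$ may depend on $r$. By Proposition \ref{pr:pers}, on $[-c_0,0]$ we have $W_\beta\simeq1$ and $W_n\lesssim a$. Hence, for $y\in\R^d$ and $Z\ge1$,
\begin{equation}\label{eq:apr}
\int\frac{f\d v}{(1+|v-y|)^n}\lesssim a\la y\ra^n,\qquad\int\frac{f\d v}{(1+|v-y|)^\beta}\lesssim\la y\ra^\beta,\qquad f(t,B_Z)\lesssim aZ^n.
\end{equation}
We will choose $Z\ge16$ large, then $\e$ small, and then $\delta(r)$ small. Define the operator generated by the distant particles,
$$\AA_t=4^{-s}b_0\int_{|v_*|>Z}f(t,v_*)\Phi(|v_*|)|v_*|^{2s}\,\AA_{\hat v_*}\d v_*=:\int_{\S^{d-1}}\AA_e\,\nu_t(\mathrm de).$$
It is symmetric and commutes with translations. If $aZ^n$ is small enough, then $\nu_t(\S^{d-1})\simeq1$ by \eqref{eq:apr}.

\smallskip\noindent\emph{Step 1: an approximate linear equation.} Put $\varphi_r=\varphi_{0,r}$ and $U(t,\cdot)=f(t)*\varphi_r$. For each $y$, let $\NN(t,y)$ and $\phi_t$ be given by Proposition \ref{pr:mod} on $[-c_0,0]$, with centre $y$, radius $r$, $\bar\mu=Ca\la y\ra^n$ and $K=C\KK\la y\ra^{2s}$. Then
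\begin{equation}\label{eq:NU}
0\le\NN-U\lesssim\e a\la y\ra^n.
\end{equation}
We claim that
\begin{equation}\label{eq:sub}
\partial_t\NN\le\AA_tU+a\la y\ra^{2d}\big(Cr^{d-1}+C_r\mathcal E\big),\qquad\mathcal E=o_Z(1)+\e^{1-s}+a(Z^n+\e^{-d}),
\end{equation}
where $o_Z(1)$ tends to $0$ as $Z\to\infty$, uniformly in all other parameters.

The right side of \eqref{eq:N3} is at most $C_ra\la y\ra^{2d}\mathcal E$. For the jumps with $|h|>1$ we discard the loss term. By Lemma \ref{lem:L}(iii) and \eqref{eq:apr}, the gain term is at most $Cr^{d-1}a\la y\ra^{n+\beta}$. It remains to compare
$$\mathcal J=\iint_{|z|>r/64}ff_*\,\LL^\le\phi_t\qquad\text{with}\qquad\AA_tU(y)=\int f\,\AA_t\varphi_{y,r}\d v.$$
Both integrands vanish unless $v\in B_2(y)$, and $f(t,B_2(y))\lesssim a\la y\ra^n$.

Suppose $|y|\ge\sqrt Z$. By Lemma \ref{lem:L}(ii),(v) and \eqref{eq:apr}, both quantities are bounded in absolute value by
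$$C_ra\la y\ra^{n+\beta}\le C_raZ^{-1/2}\la y\ra^{2d}.$$

Suppose $|y|<\sqrt Z$. The particles with $|v_*|\le Z$ contribute at most $C_ra^2Z^n\la y\ra^n$ to $\mathcal J$. For $|v_*|>Z$ and $v\in B_2(y)$ we have $|z|\ge Z/2$ and, by \eqref{eq:kernel},
$$|\hat z+\hat v_*|\lesssim Z^{-1/2},\qquad\Phi(|z|)|z|^{2s}=\Phi(|v_*|)|v_*|^{2s}\big(1+O(Z^{-1/2})\big).$$
We apply Lemma \ref{lem:L}(iv) to $\phi_t$. We then use (v) and \eqref{eq:N2} to replace first $\phi_t$ by $\varphi_{y,r}$, and then $\hat z$ by $-\hat v_*$. This gives
$$\big|\LL^\le\phi_t(v,v_*)-4^{-s}b_0\Phi(|v_*|)|v_*|^{2s}\AA_{\hat v_*}\varphi_{y,r}(v)\big|\le C_r|v_*|^{-\beta}\big(o_Z(1)+\e^{1-s}\big).$$
Integration against $ff_*$ completes the proof of \eqref{eq:sub}.

\smallskip\noindent\emph{Step 2: the dual equation.} The symbol of $-\AA_e$ is
$$\psi_e(\xi)=\int_0^1\int_{\S(e)}\big(1-\cos(\rho\,\omega\cdot\xi)\big)\d\omega\,\frac{\mathrm d\rho}{\rho^{1+2s}}\ge c|\xi^\perp|^{2s}-C,$$
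where $\xi^\perp$ is the projection of $\xi$ on $e^\perp$. For $t\in[-c_0,0]$ let $\pi_t$ be the symmetric, infinitely divisible probability measure with
$$\hat\pi_t(\xi)=\exp\Big(-\int_t^0\!\int\psi_e(\xi)\,\nu_{t'}(\mathrm de)\d t'\Big).$$
Its L\'evy measure is supported in the unit ball and has bounded second moment. The L\'evy--Khintchine formula therefore bounds $\int e^{\pm y_i}\pi_t(\mathrm dy)$, and so all moments of $\pi_t$. The function $P(t)=r^{-d}\varphi_r*\pi_t$ is nonnegative and satisfies
$$\partial_tP+\AA_tP=0,\qquad\int\la y\ra^{2d}P\d y\lesssim1,\qquad\int\la y\ra^{2d}|\AA_tP|\d y\le C_r.$$
Multiply \eqref{eq:sub} by $P$ and integrate in $t$ and $y$. The terms containing $\AA_t$ combine into $\iint(U-\NN)\AA_tP$. By \eqref{eq:NU} we obtain
$$\int U(0)P(0)\d y\le\int U(-c_0)P(-c_0)\d y+a\big(Cr^{d-1}+C_r\mathcal E\big).$$
Now $\ind_{B_r}\lesssim r^{-d}\varphi_r*\varphi_r\lesssim\ind_{B_{4r}}$. With $\pi=\pi_{-c_0}$, it follows that
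\begin{equation}\label{eq:dual}
f(0,B_r)\lesssim\int f(-c_0,v)\,\pi(B_{4r}(v))\d v+a\big(r^{d-1}+C_r\mathcal E\big).
\end{equation}

\smallskip\noindent\emph{Step 3: the concentration of $\pi$.} Let $\nu=\int_{-c_0}^0\nu_t\d t$, whose total mass is $\Theta\simeq1$. Write $\pi=\pi'*\pi'$, where $\pi'$ is the probability measure with $\widehat{\pi'}=\exp(-\frac12\int\psi_e\,\nu(\mathrm de))$. It also has bounded moments. By Jensen's inequality,
$$\widehat{\pi'}(\xi)\le\frac1\Theta\int e^{-\Theta\psi_e(\xi)/2}\,\nu(\mathrm de).$$
Bounding the indicator function of a ball by a Gaussian, we get, for every $v$,
$$\pi'(B_{4r}(v))\lesssim r^d\int e^{-r^2|\xi|^2/4}\,\widehat{\pi'}(\xi)\d\xi\lesssim r^d\sup_e\int e^{-r^2(\xi\cdot e)^2/4-c|\xi^\perp|^{2s}}\d\xi\lesssim r^{d-1}.$$
Let $X_1,X_2$ be independent with law $\pi'$. If $X_1+X_2\in B_{4r}(v)$, then $|X_i|\ge|v|/2-1$ for at least one $i$. Conditioning on that variable gives $\pi(B_{4r}(v))\lesssim r^{d-1}\la v\ra^{-n}$.

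The integral in \eqref{eq:dual} is therefore at most $Car^{d-1}$. We finish by choosing $Z$, $\e$ and $\delta(r)$, in this order, so that $C_r\mathcal E\le r^{d-1}$ and $aZ^n$ is small.
\end{proof}

\begin{theo}[\textbf{\textit{One-scale criterion}}]\label{th:eps}
There is $\delta\in(0,\frac12]$ such that, if $R$ is admissible at $(t,x)$ and $a_R(t,x)\le\delta D_R(t,x)$, then
$$a_\rho(t,x)\lesssim(\rho/R)^\eta\,a_R(t,x)\qquad\text{for all }0<\rho\le R.$$
\end{theo}

\begin{proof}
Let $r_0\le\frac12$ be dyadic, and let $\delta$ be the smallest of $\frac12$ and the numbers $\delta(r)$ for dyadic $r\in[r_0,\frac12]$. For the normalised solution, Lemma \ref{lem:gain} and $n<d-1$ give
$$a_{r_0}(0,0)\lesssim r_0^{-\beta}\Big(\sum_{r_0\le r\le1/2}\Big(\frac{r_0}r\Big)^nf(0,B_r)+r_0^nW_n(0)\Big)\lesssim r_0^{2\eta}a_1(0,0),$$
with a constant independent of $r_0$. Fix $r_0$ so small that the right side, including this constant, is at most $r_0^\eta a_1(0,0)$.

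In the original variables this reads $a_{r_0R}\le r_0^\eta a_R$. Since $D_{r_0R}\ge D_R$, the scale $r_0R$ again satisfies the hypotheses, and we can iterate. The intermediate scales follow because $a_\rho\simeq a_{\rho'}$ when $\rho\simeq\rho'$.
\end{proof}

From now on $\delta$ is the constant of Theorem \ref{th:eps}. We call a scale $R$ \emph{diffusive} at $(t,x)$ if $a_R(t,x)\le\delta D_R(t,x)$. By the first identity in \eqref{eq:D},
\begin{equation}\label{eq:grow}
R\text{ not diffusive}\quad\Longrightarrow\quad D_R\ge2^{\kappa_0}D_{2R},\qquad\kappa_0:=-\log_2(1-\delta)>0.
\end{equation}
When $\g>-3$, the numbers $\delta$ and $\kappa_0$ depend only on $d$ and $B$.

\section{Appearance and propagation of $L^p$-norms}\label{sec:Lp}

In this section constants may also depend on $p,r,\varrho,E,H$ and $M_k$. The exponents $k$ and $A$ may increase from line to line. They depend only on $d,B,p$.

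\subsection{Evolution of $L^p$-norms}
Put $\mathbf c_\g[g]=|\cdot|^\g*g$, and
$$Y(t)=\|f(t)\|_{L^p}^p,\qquad\mathbb D(t)=\big\|\la\cdot\ra^{\g/2}f(t)^{p/2}\big\|_{\dot H^s}^2.$$
We use two inequalities from \cite[Sections 2.2 and 2.3]{AGL}:
\begin{equation}\label{eq:AGL}
Y'+c\,\mathbb D\le C\int\mathbf c_\g[f]f^p\d v+CY,\qquad\mathbb D\ge c\,M_{\eta_p}^{-\frac{2sp}{d(p-1)}}\,Y^{1+\frac{2s}{d(p-1)}},
\end{equation}
where $\eta_p=\frac{|\g|d}{2s}(1-\frac1p)$, and $c,C$ depend only on $d,B,p,\varrho,E,H$. The second is a consequence of the Sobolev and H\"older inequalities. The first is stated there for $\Phi(\rho)=\rho^\g$, and its proof uses the kernel in only two ways. One is the coercivity estimate of \cite{AMUXY}, for a functional which is monotone in $B$. The other is the cancellation lemma of \cite{ADVW}, which produces the convolution kernel
$$|\S^{d-2}|\int_0^{\pi/2}\Big[\frac{\Phi(|z|/\cos\frac\theta2)}{\cos^d\frac\theta2}-\Phi(|z|)\Big]b(\cos\theta)\sin^{d-2}\theta\d\theta.$$
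Under \eqref{eq:kernel} this is $O(|z|^\g)$. So \eqref{eq:AGL} holds for all our kernels.

We need an $\e$-Poincar\'e inequality under a bound on the masses of balls. Its proof is the classical form bound for potentials of Kato class, see \cite{Simon}.

\begin{lem}[\textbf{\textit{$\e$-Poincar\'e inequality}}]\label{lem:Poin}
Given $\zeta>0$ and $m\ge0$, there are $\alpha,k>0$ with the following property. Let $g\ge0$ and $\Gamma\ge1$ satisfy
\begin{equation}\label{eq:subM}
\int_{B_\rho(x)}g\d v\le\Gamma\la x\ra^m\rho^{\beta+\zeta}\qquad\text{for all }x\in\R^d,\ 0<\rho\le1.
\end{equation}
Then for all $\rho_0\in(0,1]$ and all $\phi$,
$$\int\mathbf c_\g[g]\phi^2\d v\le C\Gamma\rho_0^\alpha\big\|\la\cdot\ra^{\g/2}\phi\big\|_{H^s}^2+\rho_0^\g\|g\|_{L^1}\|\phi\|_{L^2}^2,$$
where $C$ depends on $g$ only through an upper bound for $m_k(g)$.
\end{lem}

\begin{proof}
Let $\alpha=\frac12\min(\zeta,d+\g)$ and $G=\la\cdot\ra^{|\g|}g$. Take the geometric mean of \eqref{eq:subM} and of $\int_{B_1(x)}g\lesssim\la x\ra^{-k}$, giving the weight $\frac{\beta+\alpha}{\beta+\zeta}<1$ to the former. For $k$ large this yields
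$$\int_{B_\rho(x)}G\d v\lesssim\Gamma\rho^{\beta+\alpha}\qquad\text{for }\rho\le1.$$
The part $|z|>\rho_0$ of the convolution gives the last term of the inequality. The remaining part is bounded by a constant times $\int V\psi^2$, where
$$\psi=\la\cdot\ra^{\g/2}\phi,\qquad V=\sum_{\rho\in\{\rho_0,\,\rho_0/2,\dots\}}\rho^\g\,G*\ind_{B_\rho}.$$
Let $\mathcal G$ be the kernel of $(1-\Delta)^{-s}$, so that $0\le\mathcal G(y)\lesssim|y|^{2s-d}e^{-|y|/2}$. Schur's test with the function $V^{1/2}$ bounds the norm of $V^{1/2}(1-\Delta)^{-s}V^{1/2}$ on $L^2$ by $\|\mathcal G*V\|_\infty$. Hence
$$\int V\psi^2\d v\lesssim\|\mathcal G*V\|_\infty\|\psi\|_{H^s}^2.$$
We have $\mathcal G*\ind_{B_\rho}(y)\lesssim\rho^d(\rho+|y|)^{2s-d}e^{-|y|/2}$. Since $2s+\beta+\alpha=|\g|+\alpha<d$, a dyadic decomposition in $y$ gives $\|\mathcal G*\ind_{B_\rho}*G\|_\infty\lesssim\Gamma\rho^{|\g|+\alpha}$. Summing over $\rho$, we find $\|\mathcal G*V\|_\infty\lesssim\Gamma\rho_0^\alpha$.
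\end{proof}

Suppose that $f$ satisfies \eqref{eq:subM} at some time. We apply the lemma with $\phi=f^{p/2}$ and $\rho_0=c\,\Gamma^{-1/\alpha}$. For $c$ small and $k\ge\eta_p$, \eqref{eq:AGL} gives at that time
\begin{equation}\label{eq:ODE}
Y'+cY^{1+\frac{2s}{d(p-1)}}\le C\Gamma^{|\g|/\alpha}Y.
\end{equation}
We draw two conclusions. First, if \eqref{eq:subM} holds on $[t-\tau,t]$, then \eqref{eq:ODE} is a linear differential inequality for $Y^{-\frac{2s}{d(p-1)}}$, and
\begin{equation}\label{eq:app}
Y(t)\lesssim\big(\tau^{-1}+\Gamma^{|\g|/\alpha}\big)^{\frac{d(p-1)}{2s}}.
\end{equation}
Second, if $p>q_c$, H\"older's inequality gives \eqref{eq:subM} with $m=0$, $\zeta=d/p'-\beta>0$ and $\Gamma=C(1+Y)^{1/p}$. Thus $Y'\lesssim(1+Y)^{A}$, and
\begin{equation}\label{eq:short}
1+Y(t')\le2(1+Y(t))\qquad\text{for }0\le t'-t\le c(1+Y(t))^{-A}.
\end{equation}

\subsection{From diffusive scales to $L^p$-norms}
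A mass at least $\varrho/2$ lies in the ball of radius $\sqrt{2E/\varrho}$. So \eqref{eq:D} provides $c_*\in(0,1]$, depending only on $d,B,\varrho,E$, such that
\begin{equation}\label{eq:Dbounds}
c_*\la x\ra^{-\beta}\le D_R(t,x)\lesssim R^{-\beta}\qquad\text{for }R\le1.
\end{equation}
Fix $t\in(0,T]$, and set
$$\bar t=\min(t,1),\qquad R_0(x)=\big(\tfrac12c_*\bar t\,\la x\ra^{-\beta}\big)^{1/2s}\le1.$$
Every $R\le R_0(x)$ satisfies $R^{2s}\le t'D_R(t',x)$ for all $t'\in[t/2,t]$. If $\g>-3$, all these scales are therefore admissible.

\begin{prop}\label{pr:Lp}
Assume that every $R\le R_0(x)$ is admissible at $(t',x)$, for all $x$ and all $t'\in[t/2,t]$. Assume also that there are $\rho_*\in(0,1]$ and $\ell\ge0$ such that every $x$ has a diffusive scale $R(x)$ at time $t$ with
$$\rho_*\la x\ra^{-\ell}\le R(x)\le R_0(x).$$
Then $\|f(t)\|_{L^p}\lesssim(\rho_*\bar t)^{-A}$. Here $k$, $A$ and the constant may also depend on $\ell$.
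\end{prop}

\begin{proof}
We first find diffusive scales on a time interval that does not depend on $x$.

Consider large $x$ and $t'\in[t/2,t]$. Splitting the integral that defines $a_{R_0}$ at $|v-x|=\la x\ra/2$, and using \eqref{eq:Dbounds}, we get
$$\frac{a_{R_0}(t',x)}{D_{R_0}(t',x)}\lesssim R_0^{-\beta}\la x\ra^{\beta-k}+\la x\ra^{\beta-n}.$$
Take $k\ge1+\beta+\beta^2/2s$. Then $R_0(x)$ is diffusive at $(t',x)$ whenever $\la x\ra\ge X:=C\bar t^{-\beta/2s}$, with $C$ large.

Now let $\la x\ra<X$. By Theorem \ref{th:eps} there is a fixed integer $i$ such that the scale $R'=2^{-i}R(x)$ satisfies $a_{R'}\le C_0^{-2}\delta D_{R'}$ at $(t,x)$. By Proposition \ref{pr:pers}, $R'$ is diffusive on a time interval ending at $t$, of length $c_0R'^{\,2s}/D_{R'}\gtrsim R'^{\,|\g|}$.

Put $\tau=\min\big(t/2,\,c(\rho_*X^{-\ell})^{|\g|}\big)$. We have shown that each $(t',x)$ with $t'\in[t-\tau,t]$ has an admissible diffusive scale $R\gtrsim\rho_*\la x\ra^{-\ell}$. Since $a_R\lesssim R^{-\beta}$, Theorem \ref{th:eps} gives
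$$f(t',B_\rho(x))\lesssim(\rho/R)^{\beta+\eta}\qquad\text{for }\rho\le R.$$
For $\rho>R$ the same bound follows from conservation of mass. Thus \eqref{eq:subM} holds on $[t-\tau,t]$ with $\zeta=\eta$, $m=\ell(\beta+\eta)$ and $\Gamma=C\rho_*^{-\beta-\eta}$. We conclude by \eqref{eq:app}.
\end{proof}

To locate the diffusive scales, put $R_j=2^{-j}R_0(x)$, and let $J=J(x)$ be the first $j\ge0$ for which $R_j$ is diffusive at $(t,x)$. It is finite, because $a_R\le R^{n-\beta}\int f|v-x|^{-n}\d v$ tends to $0$ with $R$. If $J\ge1$, then \eqref{eq:grow}, \eqref{eq:Dbounds} and \eqref{eq:ball} give, for $R=R_{J-1}$,
\begin{equation}\label{eq:key}
D_R(t,x)\gtrsim2^{\kappa_0J}\la x\ra^{-\beta},\qquad f(t,B_{LR}(x))\gtrsim R^\beta D_R(t,x).
\end{equation}

\subsection{The supercritical criterion}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\kappa=\frac12\min(\kappa_0,\beta)$. Put $N_*=\|f(t)\|_{L^{q_*}}$ in case (a), and $N_*=N^{r'}$ in case (b). We claim that, if $J\ge1$, the numbers $R=R_{J-1}$ and $D=D_R(t,x)$ satisfy
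\begin{equation}\label{eq:upper}
DR^\kappa\lesssim N_*.
\end{equation}

In case (a) we have $d/q_*'=\beta-\kappa$. So \eqref{eq:upper} follows from the second bound in \eqref{eq:key} and H\"older's inequality.

In case (b), Proposition \ref{pr:pers} shows that $a_R(t',x)\ge C_0^{-2}\delta D_R(t',x)$ and $D_R(t',x)\simeq D$ on a subinterval of $[0,t]$ of length $c_0R^{2s}/D$. On this interval \eqref{eq:ball} gives $f(t',B_{L'R}(x))\gtrsim R^\beta D$, with a fixed $L'$. By \eqref{eq:SPS},
$$\frac d{q'}=\beta+2s-\frac{2s+\kappa}{r'}.$$
H\"older's inequality then yields $\|f(t')\|_{L^q}\gtrsim DR^{\frac{2s+\kappa}{r'}-2s}$ on the interval. Consequently
$$N\gtrsim\Big(\frac{R^{2s}}D\Big)^{1/r}DR^{\frac{2s+\kappa}{r'}-2s}=(DR^\kappa)^{1/r'},$$
which is \eqref{eq:upper}.

Since $\kappa_0\ge2\kappa$, the first bound in \eqref{eq:key} and \eqref{eq:upper} give
$$2^{2\kappa J}\la x\ra^{-\beta}\lesssim N_*\,2^{\kappa J}R_0(x)^{-\kappa}.$$
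Therefore
$$R_J\gtrsim R_0(x)^2(1+N_*)^{-1/\kappa}\la x\ra^{-\beta/\kappa},$$
and this also holds when $J=0$. Proposition \ref{pr:Lp} applies with $\rho_*=c\,\bar t^{1/s}(1+N_*)^{-1/\kappa}$ and $\ell=\beta/s+\beta/\kappa$. This proves (a) and (b).

For (c), use \eqref{eq:short} up to the time $t_0=c(1+Y(0))^{-A}$, and (b) for $t\ge t_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:blow}]
Since $Y$ is unbounded near $T_*$, \eqref{eq:short} forces $T_*-t\ge c(1+Y(t))^{-A}$ for every $t<T_*$. So $\|f(t)\|_{L^p}$ grows at least like a negative power of $T_*-t$. By Theorem \ref{th:main}(a), the same is true of $\|f(t)\|_{L^{q_*}}$.
\end{proof}

\subsection{Endpoint estimate for $r=\infty$}

\begin{proof}[Proof of Theorem \ref{th:end}]
We first check \eqref{eq:K} for $R\le R_0(x)$. If $|v-x|\le\la x\ra/2$, then $\la v\ra^{-\beta}\le2^\beta\la x\ra^{-\beta}$. Otherwise $(|v-x|/R)^{2s}\ge2^{-2s}R^{-2s}\ge2^{-2s}\la x\ra^\beta$. In both cases, at any time, \eqref{eq:Dbounds} gives
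$$\la v\ra^{-\beta}\lesssim D_R\Big(1+\frac{|v-x|}R\Big)^{2s}.$$
So \eqref{eq:Morrey} implies \eqref{eq:K} with $\KK=C(1+K)$, and the admissibility assumption of Proposition \ref{pr:Lp} holds. The constants of Section \ref{sec:scale} may now depend on $K$, but the exponent $\eta$ does not.

If $J\ge1$, then \eqref{eq:key} and \eqref{eq:Morrey} give
$$2^{\kappa_0J}\la x\ra^{-\beta}\lesssim R^{-\beta}f(t,B_{LR}(x))\lesssim\la x\ra^{-\beta}.$$
Thus $J$ is bounded independently of $t$ and $x$. Proposition \ref{pr:Lp} applies with $\rho_*=c\,\bar t^{1/2s}$ and $\ell=\beta/2s$, and gives the estimate.

Finally, suppose that $\la\cdot\ra^\beta f$ is bounded in $L^{q_c,\infty}$. Since $d/q_c'=\beta$, H\"older's inequality in Lorentz spaces gives \eqref{eq:Morrey} for $\rho\le\la x\ra/2$. For larger $\rho$ it follows from the bound on the mass.
\end{proof}

\appendix
\section{Technical results}\label{app}

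\begin{proof}[Proof of Lemma \ref{lem:L}]
We have $\mathrm d\sigma=\sin^{d-2}\theta\d\theta\d\omega$ and
\begin{equation}\label{eq:h}
h=|h|\big(\cos\tfrac\theta2\,\omega-\sin\tfrac\theta2\,\hat z\big),\qquad|h|=|z|\sin\tfrac\theta2.
\end{equation}
In particular, the mean of $h$ over $\omega$ is $-z\sin^2\frac\theta2$, which has length $|h|^2/|z|$.

(i) By Taylor's formula,
$$\phi(v+h)+\phi(v_*-h)-\phi(v)-\phi(v_*)=(\nabla\phi(v)-\nabla\phi(v_*))\cdot h+O(\|\phi\||h|^2).$$
The mean of this expression over $\omega$ is $O(\|\phi\||z|^2\theta^2)$, and $\int\theta^2b\d\sigma<\infty$.

(ii) The mean over $\omega$ of $\phi(v+h)-\phi(v)$ is $O(\|\phi\|(1+|z|^{-1})|h|^2)$. Both bounds then follow from
$$\int B\min(1,|h|^2)\d\sigma\lesssim|z|^\g\int_0^\infty\min(1,|z|^2\theta^2)\,\theta^{-1-2s}\d\theta\lesssim|z|^{-\beta}.$$

(iii) The point $v'$ ranges over the sphere with diameter $[v,v_*]$. If $\mathrm dS$ is its surface measure, then $\mathrm d\sigma=(2/|z|)^{d-1}\mathrm dS$. By \eqref{eq:kernel} and \eqref{eq:h},
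$$B\d\sigma\lesssim|z|^{-\beta}|h|^{1-d-2s}\d S.$$
The intersection of any sphere with $B_r(y)$ has area $O(r^{d-1})$. If $v'\in B_r(y)$ and $|h|>1$, then $1+|v-y|\le4|h|$ and $1+|v_*-y|\le4|z|$. These facts give (iii).

(iv) Use $\rho=|h|$ as a variable in place of $\theta$. By \eqref{eq:kernel}, as $|z|\to\infty$ and uniformly for $\rho\le1$,
$$b(\cos\theta)\sin^{d-2}\theta\d\theta=(1+o(1))\,4^{-s}b_0|z|^{2s}\rho^{-1-2s}\d\rho,$$
where the factor $1+o(1)$ does not depend on $\omega$. By \eqref{eq:h}, $h=\rho\omega+O(\rho^2/|z|)$. Moreover $\int_{\S(\hat z)}(\phi(v+\rho\omega)-\phi(v))\d\omega=O(\|\phi\|\rho^2)$. Since $\rho^{1-2s}$ is integrable on $(0,1)$, (iv) follows.

(v) The inner integral in $\AA_e\phi$ is bounded by a constant times
$$\min\big(\|\nabla\phi\|_\infty\rho,\ \|D^2\phi\|_\infty\rho^2\big)\le\|\nabla\phi\|_\infty^{1-s}\|D^2\phi\|_\infty^s\,\rho^{1+s}.$$
This gives the first bound. For the second, choose a rotation $O$ with $Oe=e'$ and $|O-I|\lesssim|e-e'|$. Then $\AA_{e'}\phi(v)-\AA_e\phi(v)$ is the value at $w=0$ of $\AA_e$ applied to $w\mapsto\phi(v+Ow)-\phi(v+w)$. On the unit ball, the second derivatives of this function are $O(|e-e'|\,\|\phi\|_{W^{3,\infty}})$.
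\end{proof}

\end{document}
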